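\documentclass[12pt,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Ncl}{N_{\rm cl}}
\newcommand{\Ai}{{\rm Ai}}
\allowdisplaybreaks

\begin{document}

\title{The full tail of stochastic primordial fluctuations beyond diffusion domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the primordial black hole (PBH) mass fraction predicted by the Fokker-Planck equation of the stochastic Effective Field Theory (EFT) of ultra-slow-roll inflation when the classical drift dominates. We derive its weak-noise asymptotics, prefactor included, for every collapse threshold. Above a critical threshold the dominant histories graze the exit boundary. The exponent then undergoes a third-order transition, acquires an Airy correction that is non-analytic in the noise, and saturates. We also prove explicit upper and lower bounds at any noise strength. Finally, we show that the velocity expansion, so far used under diffusion domination, converges for every initial velocity and gives the exact amplitude of the exponential tail.
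\end{abstract}

\maketitle

\section{Introduction}

Primordial black holes form from rare, large curvature perturbations \cite{Carr}, so their abundance is fixed by the tail of a probability distribution function (PDF). In stochastic inflation \cite{Starobinsky}, the stochastic-$\delta N$ formalism \cite{deltaN} identifies this PDF with that of a first-passage time, whose far tail is exponential \cite{tails}. Choudhury \cite{Choudhury}, building on Ref.~\cite{CKPS}, has described an EFT version of this construction for an ultra-slow-roll (USR) phase. Its Fokker-Planck equation extends that of Pattison, Vennin, Wands and Assadullahi \cite{PVWA} by one parameter $C$. In these works the equation is solved analytically in two limits. At small velocity the PDF is a sum of exponentials, from which the PBH mass fraction is computed. Under drift domination it is a delta function with perturbative corrections. These corrections give the moments \cite{FNN,PVWA,CKPS}, but no finite number of them gives the probability of an order-one fluctuation.

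Other approaches to the tail include numerical Volterra equations \cite{PVWA}, the Hamilton-Jacobi treatment of Ref.~\cite{PR}, and instantons of the unrestricted transition probability \cite{CS}. Recent spectral solutions cover constant drift \cite{MCG} and the constant-roll attractor \cite{Tomberg}, where the velocity is not an independent variable. To our knowledge, the tail of the phase-space problem under drift domination has not been obtained with controlled error. We obtain it here, in Eqs.~\eqref{bounds}--\eqref{beta}, and we also remove the restriction to small velocity from the other expansion.

Several of our tools come from elsewhere. The tangent construction for constrained Brownian paths, and the transitions it produces, are described at exponential accuracy by Meerson and Smith \cite{MS}. Our first regime is the tangent approximation of boundary-crossing theory \cite{Lerche}, corrected for a reflecting wall. Airy boundary layers are known for parabolic and circular barriers \cite{Groeneboom,FS} and for heat kernels near convex obstacles \cite{Hsu}. Up to scaling, the function $\Phi$ below is Groeneboom's \cite{Groeneboom}. Our adiabatic estimate is similar to one used for branching Brownian motion \cite{MZ}. What we add is to follow the solution with relative error $o(1)$ from the reflecting wall, into the Airy layer, and out again into free diffusion.

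\section{Stochastic EFT as a moving-barrier problem}

Let $x\in(0,1]$ and $y\ge0$ be the rescaled coarse-grained variable and its velocity. The PDF of the number of e-folds $\cN$ obeys \cite{Choudhury}
\begin{equation}\label{FP}
\partial_{\cN}P=\left[D\,\partial_x^2-\gamma y(\partial_x+\partial_y)\right]P,
\qquad D=\tilde\mu^{-2},\quad \gamma=3C .
\end{equation}
Here $\tilde\mu$ measures the inverse noise amplitude. The constant $C>0$ collects the slow-roll parameters and the running of the sound speed, and $C=1$ is the case of Ref.~\cite{PVWA}. The boundary $x=0$ absorbs and $x=1$ reflects. The mass fraction is defined as in Ref.~\cite{Choudhury}:
\begin{equation}
\beta=S\big(\langle\cN\rangle+\zeta_{\rm th}\big),\qquad S(N)={\rm Prob}(\cN>N).
\end{equation}

The Langevin equations behind Eq.~\eqref{FP} can be integrated. Let $t$ count e-folds, and let $B_t$ be a Brownian motion with $\langle B_t^2\rangle=2Dt$. Then $y_t=ye^{-\gamma t}$ and
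\begin{equation}\label{path}
x_t=B_t-g(t)-L_t,\qquad g(t)=y(1-e^{-\gamma t})-x,\qquad
L_t=\max_{t'\le t}\,[B_{t'}-g(t')-1]_+ .
\end{equation}
The term $L_t$ is the accumulated push of the reflecting wall, and $\cN$ is the first zero of $x_t$. A surviving history must therefore keep $B_t$ above the concave barrier $g$. We write
\begin{equation}
b(t)=g'(t)=\gamma ye^{-\gamma t},\qquad v(t)=g(t)/t .
\end{equation}
Throughout, $\|\cdot\|$ is the $L^2$ norm and $c$ denotes positive constants independent of $D$.

\section{A brief note on the velocity expansion}\label{series}

Let $H=-D\partial_x^2$, with $f(0)=f'(1)=0$. Its eigenfunctions are $\sqrt2\sin\kappa_nx$, where $\kappa_n=\pi(n+\frac12)$, and its eigenvalues are $\Lambda_n=D\kappa_n^2$. Inserting $\chi=\langle e^{-\lambda\cN}\rangle=\sum_m y^mf_m(x)$ in Eq.~\eqref{FP} gives
\begin{equation}\label{rec}
f_0=\frac{\cosh[\sqrt{\lambda/D}\,(1-x)]}{\cosh\sqrt{\lambda/D}},\qquad
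f_m=-\gamma\,(H+\lambda+\gamma m)^{-1}f_{m-1}' .
\end{equation}
Each step is an elementary integration. Low orders were used for $y\ll1$ in Refs.~\cite{PVWA,CKPS}, and a similar recursion appears in Ref.~\cite{Urdapilleta}. In fact the series converges for all $y$. The functions $\sqrt2\cos\kappa_nx$ are orthonormal, so for ${\rm Re}\,\lambda\ge0$
\[
\|f_m'\|\le\sup_n\frac{\gamma\kappa_n}{D\kappa_n^2+\gamma m}\,\|f'_{m-1}\|
\le\sqrt{\frac{\gamma}{4Dm}}\;\|f_{m-1}'\| .
\]
Since $f_m(0)=0$ for $m\ge1$, it follows that
\begin{equation}\label{conv}
|y^mf_m(x)|\le\|f_0'\|\,\frac{\rho^m}{\sqrt{m!}},\qquad \rho=y\sqrt{\frac{\gamma}{4D}} .
\end{equation}
By Eq.~\eqref{rec}, the first two derivatives obey the same bound up to powers of $m$. The sum is thus a classical solution. It\^o's formula makes $e^{-\lambda t}\chi(x_t,y_t)$ a bounded martingale up to $\cN$, which identifies the sum with $\langle e^{-\lambda\cN}\rangle$. For other $\lambda$ the estimate holds at large $m$ with $\gamma m+{\rm Re}\,\lambda$ in place of $\gamma m$. Hence the rates $\Lambda_n+3Cm$, given in Ref.~\cite{Choudhury} for small $y$, exhaust the possible poles at every $y$.

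The amplitude of the far tail is given by a similar series:
\begin{equation}\label{amp}
\begin{gathered}
\lim_{N\to\infty}e^{\Lambda_0N}S(N)=\cA(x,y)=\sum_{m\ge0}y^mA_m(x),\\
A_0=\frac4\pi\sin\frac{\pi x}{2},\qquad A_m=-\gamma\,(H-\Lambda_0+\gamma m)^{-1}A'_{m-1}.
\end{gathered}
\end{equation}
Using $\kappa_n\le\kappa_0+(\kappa_n^2-\kappa_0^2)^{1/2}$ in the previous estimate gives $|y^mA_m|\le\sqrt2\prod_{j=1}^m[\rho/\sqrt j+\pi y/(2j)]$. This series therefore also converges everywhere, and It\^o's formula gives
\begin{equation}\label{mart}
\cA(x,y)=e^{\Lambda_0T}\langle\cA(x_T,y_T);\,\cN>T\rangle .
\end{equation}

To prove the limit in Eq.~\eqref{amp}, we compare with the driftless survival probability $S_0(t;x)=\sum_n(2/\kappa_n)\sin(\kappa_nx)e^{-\Lambda_nt}$. It satisfies $S_0\le(4/\pi)e^{-\Lambda_0t}$ and
\[
0\le\partial_xS_0\le2\Theta(t),\qquad
\Theta(t)\equiv\sum_{n\ge0}e^{-\Lambda_nt}\le c\,[1+(Dt)^{-1/2}]\,e^{-\Lambda_0t}.
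\]
It\^o's formula yields $S_0-S=\big\langle\int_0^{\min(t,\cN)}b(t')\,\partial_xS_0(t-t';x_{t'})\,dt'\big\rangle$. This shows first that $S\le S_0$, and then that
\begin{equation}\label{duh}
0\le S_0(t;x)-S(t;x,y)\le c\,y\,(1+D^{-1/2})\,e^{-\Lambda_0t}.
\end{equation}
Now write $S(T+t)=\langle S(t;x_T,y_T);\cN>T\rangle$ and let $t\to\infty$. By Eqs.~\eqref{mart} and \eqref{duh}, every limit point of $e^{\Lambda_0N}S(N)$ lies within $O(y_T)$ of $\cA$. Sending $T\to\infty$ proves the claim.

\section{Tails and PBHs from the drift-dominated Fokker-Planck equation}\label{results}

From now on $\Delta=y-x>0$, so that the classical trajectory exits at $\Ncl=\gamma^{-1}\ln(y/\Delta)$. The function $tb-g$ decreases from $x$ to $-\Delta$ and is positive at $\Ncl$. It therefore has a single zero $N_*>\Ncl$, which satisfies
\begin{equation}
\zeta_*\equiv N_*-\Ncl=\frac1\gamma\ln(1+\gamma N_*).
\end{equation}
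At $N_*$ a straight line from the origin is tangent to the barrier. A star will denote evaluation at this time. For $N>\Ncl$ we set $I=I_-$ if $N\le N_*$ and $I=I_+$ if $N\ge N_*$, where
\begin{equation}\label{rate}
\begin{aligned}
I_-(N)&=\frac{g(N)^2}{4N},\\
I_+(N)&=I_-(N_*)+\frac14\int_{N_*}^Nb^2dt
=\frac{\gamma\Delta^2}{8}\left[\frac{1+2\gamma N_*}{(1+\gamma N_*)^2}-e^{-2\gamma(N-\Ncl)}\right].
\end{aligned}
\end{equation}
Differentiation shows that $I_+-I_-=\frac14\int_{N_*}^N(b-v)^2dt$. Thus $I$ has two continuous derivatives, and the third jumps by $\gamma^2b_*^2/2$ at $N_*$.

For every $D>0$, every $N>\Ncl$ and every $0<a<x/2$, we shall prove that
\begin{equation}\label{bounds}
\exp\left[-\frac{I(N)|_{x\to x-2a}}{D}-\frac{\pi^2DN}{4a^2}\right]\le S(N)\le\frac12\,{\rm erfc}\sqrt{\frac{I(N)}{D}} .
\end{equation}
The shift of $x$ is made at fixed $y$. If $x+a\le1$, the smaller shift $x\to x-a$ suffices.

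To state the sharp results, let $-\alpha=-2.338\ldots$ be the first zero of $\Ai$, and define
\begin{equation}
\varepsilon(t)=\left(\frac{4\gamma D}{b(t)^2}\right)^{1/3},\quad
\sigma(t)=\frac32\left(\frac1{\varepsilon_*}-\frac1{\varepsilon(t)}\right),\quad
R(t)=\begin{cases}1,&x<1,\\[2pt] \dfrac{2\gamma y-2v(t)}{2\gamma y-v(t)},&x=1.\end{cases}
\end{equation}
The symbol $\simeq$ means that the ratio of the two sides tends to one as $D\to0$ at fixed $\gamma,x,y$. Functions without an argument are evaluated at $N$. The tail has four regimes.

\begin{enumerate}
\item \underline{\bf Direct regime:} For fixed $N\in(\Ncl,N_*)$,
\begin{equation}\label{R1}
S(N)\simeq R\,\sqrt{\frac{D}{\pi N}}\;\frac{2(b-v)}{v(2b-v)}\;e^{-I_-/D}.
\end{equation}

\item \underline{\bf Critical regime:} For bounded $\sigma$, that is for $N-N_*=O(D^{1/3})$,
\begin{equation}\label{R2}
S(N)\simeq\frac{R_*\,\varepsilon_*^{5/2}}{\sqrt{4\pi\gamma N_*}}\;\Phi(\sigma)\,e^{-I_+/D},
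\qquad \Phi(\sigma)=\int_{1-i\infty}^{1+i\infty}\frac{du}{2\pi i}\,\frac{e^{u\sigma}}{\Ai(u)} .
\end{equation}

\item \underline{\bf Grazing regime:} For $\sigma\to\infty$ with $\varepsilon$ bounded,
\begin{equation}\label{R3}
S(N)\simeq\frac{R_*\,\varepsilon_*^{1/4}\,\varepsilon^{9/4}\,F(\varepsilon)}{\Ai'(-\alpha)\sqrt{4\pi\gamma N_*}}\,
\exp\left[-\frac{I_+}{D}-\frac{3\alpha}{2}\left(\frac1{\varepsilon_*}-\frac1\varepsilon\right)\right].
\end{equation}
Here $F$ is a positive, parameter-free function with $F(0^+)=1$, defined in Eq.~\eqref{FK}. At any fixed $N>N_*$ we have $\varepsilon\to0$, so $F$ drops out and the formula is fully explicit.

\item \underline{\bf Diffusive regime:} Let $N_1=\gamma^{-1}\ln\rho$ be the time at which $\varepsilon=1$. For $N-N_1\to\infty$, at any rate,
\begin{equation}\label{R4}
S(N)\simeq\cA\,\Theta(N-N_1),\qquad
\cA\simeq\frac{K R_*\,\varepsilon_*^{1/4}}{\gamma}\sqrt{\frac{D}{4\pi N_*}}\,
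\exp\left[-\frac{I_+(\infty)}{D}-\frac{3\alpha}{2\varepsilon_*}\right].
\end{equation}
The positive pure number $K$ is also defined in Eq.~\eqref{FK}.
\end{enumerate}

The mean differs from $\Ncl$ by $O(D)$, which changes the prefactor of $\beta$. For every fixed $\zeta_{\rm th}>0$, with $N=\Ncl+\zeta_{\rm th}$,
\begin{equation}\label{beta}
\beta\simeq e^{-MI'(N)}S(N),\qquad
M=\frac{\Ncl}{\gamma\Delta^2}-\frac{\delta_{x,1}}{\gamma^2y\Delta}.
\end{equation}

\section{Derivation of the bounds and of the four regimes}

\noindent\underline{\bf Step 1. Bounds at finite noise:}
For $N\le N_*$ put $\psi(t)=v(N)t$. For $N>N_*$ put $\psi=b_*t$ up to $N_*$ and $\psi=g$ afterwards. In both cases $\psi$ is concave, increasing and $C^1$, with $\int_0^N\psi'^2dt=4I$. The difference $\psi-g$ decreases from $x$ to $0$, and it vanishes at $N$ and wherever $\psi''\ne0$. The variable
\[
Y[B]=\int_0^N\psi'\,dB=\psi'(N)B_N-\int_0^N\psi''B\,dt
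\]
is a centred Gaussian of variance $8DI$. Survival implies $B>g$, hence $Y[B]\ge Y[\psi]=4I$. This proves the upper bound in Eq.~\eqref{bounds}.

For a set of paths $E$, the Cameron-Martin formula reads
\begin{equation}\label{CM}
{\rm Prob}(B\in E)=e^{-I/D}\,\big\langle e^{-Y[B]/2D};\;B+\psi\in E\big\rangle .
\end{equation}
Apply it with the $\psi$ and $I$ of the starting point $x-2a$, and with $E=\{\max_{t\le N}|B-\psi|<a\}$. On $E$ we have $a<B-g<x+a$ for the original barrier, so $L<a$ and the history survives. With the shift $x-a$ and $x+a\le1$, we have instead $0<B-g<1$ and $L=0$. By the symmetry $B\to-B$, the average in Eq.~\eqref{CM} is at least ${\rm Prob}(\max|B|<a)$. This is at least $e^{-\pi^2DN/4a^2}$, because $e^{\pi^2Dt/4a^2}\cos(\pi B_t/2a)$ is a martingale. The lower bound follows.

\medskip
\noindent\underline{\bf Step 2. Removing the wall:}
Fix $\delta=\Ncl/2$ and freeze $L_t$ after time $\delta$ in Eq.~\eqref{path}. This changes a history only if $B-g$ reaches $1$ after $\delta$. Since $\psi'\le b_*<b(\delta)$, we have $\psi-g\le1-c$ for $t\ge\delta$. In Eq.~\eqref{CM}, a changed history that survives thus has $Y\ge0$ and $\max_{t\le N}B_t\ge c$. The probability of all such histories is at most
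\begin{equation}\label{wall}
\exp\left[-\frac{I(N)}D-\frac{c^2}{4DN}\right].
\end{equation}
For $N\le D^{-1/2}$ this is negligible against Eqs.~\eqref{R1}--\eqref{R4}, whose exponents are $-I/D+O(D^{-1/3})$. We may therefore work with the frozen process. For $t>\delta$ its surviving density $p(t,\xi)$ obeys $p_t=Dp_{\xi\xi}+bp_\xi$ on $\xi>0$, with $p(t,0)=0$.

\medskip
\noindent\underline{\bf Step 3. Approach to the barrier:}
Let $p_0=(4\pi Dt)^{-1/2}e^{-(\xi+g(t))^2/4Dt}$ be the free density, and put $U=\xi+g(t)-B_\delta$. Conditioning on the path up to $\delta$ gives exactly
\begin{equation}\label{bridge}
\frac{p(t,\xi)}{p_0(t,\xi)}=\left\langle {\bf 1}_{\cN>\delta}\,
\exp\left[-\frac{2UL_\delta+L_\delta^2}{4D(t-\delta)}\right]\Pi\right\rangle_{B_t=\xi+g(t)} .
\end{equation}
Here $\Pi$ is the probability that a Brownian bridge from $(\delta,B_\delta-L_\delta)$ to $(t,g(t)+\xi)$ stays above $g$. The integrand is at most one when $U\ge0$. For $t>\Ncl$, the Gaussian tail of $B_\delta$ bounds the contribution of $U<0$ by $\sqrt{t/(t-\delta)}\,e^{-g(t)^2(1/\delta-1/t)/4D}$. Hence
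\begin{equation}\label{dom}
p\le[1+o(1)]\,p_0
\end{equation}
uniformly for $\xi\ge0$ and for $t$ in compact subsets of $(\Ncl,\infty)$.

Let $\xi\to0$, and let $t$ tend to a point of $(\Ncl,N_*]$. Under the conditioning, $B_{t'}=(v+\xi/t)t'+O(\sqrt D)$ in probability, where $v=v(t)$. So ${\bf 1}_{\cN>\delta}\to1$ and $U\to v(t-\delta)$. On $[0,\delta]$ the drift of $B-g$ is strictly negative. For $x<1$ this gives $L_\delta=0$ with probability tending to one. For $x=1$, rescale time and space by $D$. Then $L_\delta/D$ converges in law to the maximum of a Brownian motion with variance $2$ per unit time and drift $-(\gamma y-v)$, which is exponentially distributed with rate $\gamma y-v$. In both cases the factor multiplying $\Pi$ in Eq.~\eqref{bridge} has limiting mean $\lim\langle e^{-vL_\delta/2D}\rangle=R$.

The barrier lies below its tangent at $t$. The bridge starts at a height $d=(t-\delta)(b-v)+O(\xi+\sqrt D)$ above this tangent and ends at height $\xi$. For $d>0$, the crossing probability of a straight line gives
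\begin{equation}\label{tangent}
1-e^{-d\,\xi/[D(t-\delta)]}\le\Pi\le1 .
\end{equation}

Now take $t=N<N_*$ and $\xi=D\omega$. The lower bound tends to $1-e^{-(b-v)\omega}$. This is also an asymptotic upper bound. Indeed, seen backwards from $t$ on the scale $D$, the height of the bridge above $g$ converges to a Brownian motion with drift $b-v$ started at $\omega$, and this avoids zero with exactly that probability. Therefore
\[
p(N,D\omega)\simeq R\,p_0(N,0)\,e^{-v\omega/2}\big[1-e^{-(b-v)\omega}\big].
\]
Integrating over $\omega$, with Eq.~\eqref{dom} for dominated convergence, proves Eq.~\eqref{R1}.

\medskip
\noindent\underline{\bf Step 4. Entry into the Airy layer:}
Set $\xi=\ell z$ with $\ell(t)=\sqrt{D\varepsilon(t)/\gamma}$, use $\sigma$ as time, and define $w$ by
\begin{equation}\label{def}
p\,d\xi=\frac{(\varepsilon_*\varepsilon)^{1/4}}{\sqrt{4\pi\gamma N_*}}\;e^{-I_+(t)/D}\;e^{-z/\varepsilon}\,w(\sigma,z)\,dz .
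\end{equation}
We have $z/\varepsilon=b\xi/2D$, $I_+'=b^2/4$, $\ell'/\ell=\gamma/3$ and $\sigma'=\gamma/\varepsilon=D/\ell^2$. The equation for $p$ then becomes, without approximation,
\begin{equation}\label{airy}
w_\sigma=w_{zz}-zw+\frac{\varepsilon}{3}Jw,\qquad J=z\partial_z+\frac12,\qquad
\frac{d\varepsilon}{d\sigma}=\frac23\varepsilon^2,\qquad w(\sigma,0)=0 .
\end{equation}
The same substitution turns $p_0$ into
\[
w_0=\Big(\frac{\varepsilon}{\varepsilon_*}\Big)^{1/4}\sqrt{\frac{N_*}{t}}\,
\exp\left[\frac{(b-v)\xi}{2D}-\frac{\xi^2}{4Dt}+\frac1{4D}\int_{N_*}^t(b-v)^2dt'\right].
\]
At bounded $\sigma$ we have $t-N_*\simeq\varepsilon_*\sigma/\gamma$. Since $v'(N_*)=0$, also $b-v\simeq-b_*\varepsilon_*\sigma$. Hence $w_0\to Q_0=e^{-\sigma z+\sigma^3/3}$.

By Eq.~\eqref{dom}, $w$ is locally bounded and grows at most exponentially in $z$, uniformly in $D$. Parabolic Schauder estimates up to the boundary \cite{Lieberman} make the family $w$ precompact in $C^1_{\rm loc}$. Every limit $Q$ solves $Q_\sigma=Q_{zz}-zQ$ with $Q(\sigma,0)=0$. For $\sigma<0$ we have $b-v\propto D^{1/3}\gg\sqrt D$, so the exponent in Eq.~\eqref{tangent} tends to $2\sigma z$. Step 3 then gives
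\begin{equation}\label{squeeze}
0\le Q\le R_*Q_0\quad\text{for all }\sigma,\qquad Q\ge R_*Q_0\,(1-e^{2\sigma z})\quad\text{for }\sigma<0 .
\end{equation}

For real $u$ define $E_u(\sigma)=e^{-u\sigma}\int_0^\infty Q\,\Ai(z+u)\,dz$. Two integrations by parts give
\begin{equation}
E_u'(\sigma)=-e^{-u\sigma}\Ai(u)\,Q_z(\sigma,0).
\end{equation}
Equation~\eqref{squeeze} and the identity $\int_{-\infty}^\infty e^{sz}\Ai(z)\,dz=e^{s^3/3}$, valid for $s>0$ \cite{DLMF}, show that $E_u(-\infty)=R_*$. For $u>0$ we have $E_u(+\infty)=0$, because $\|Q\|$ is finite and non-increasing for $\sigma>0$. Thus
\[
\int_{-\infty}^\infty e^{-u\sigma}Q_z(\sigma,0)\,d\sigma=\frac{R_*}{\Ai(u)} .
\]
Inverting the transform gives $Q_z(\sigma,0)=R_*\Phi(\sigma)$ for every limit $Q$, and this is positive by Hopf's lemma. Since $\int_0^\infty e^{-z/\varepsilon}w\,dz\simeq\varepsilon^2Q_z(\sigma,0)$, Eq.~\eqref{R2} follows from Eq.~\eqref{def}.

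For $u=-\alpha$, $E_u$ is constant and equals $R_*$. Put $W=e^{\alpha\sigma}w$. Let $\varphi=\Ai(z-\alpha)/\Ai'(-\alpha)$ be the normalised ground state of $-\partial_z^2+z$, for which $\varphi'(0)=1$. At $\sigma=1$, Eq.~\eqref{dom} gives $W\le ce^{-z/2}$, and so
\begin{equation}\label{entry}
\|W(1)\|\le c,\qquad \int_0^\infty\varphi\,W(1,z)\,dz\to\frac{R_*}{\Ai'(-\alpha)} .
\end{equation}

\medskip
\noindent\underline{\bf Step 5. Motion along the barrier:}
Write $W=k\varphi+W_\perp$, with $W_\perp$ orthogonal to $\varphi$, and put $r=\|W_\perp\|$. Let $\Gamma>0$ be the spectral gap of $-\partial_z^2+z$, and let $j=\|J\varphi\|/3$. As $J$ is antisymmetric, Eq.~\eqref{airy} gives
\[
(k^2+r^2)'\le-2\Gamma r^2,\qquad |k'|\le j\varepsilon r,\qquad\text{and hence}\qquad r'\le-\Gamma r+j\varepsilon|k| .
\]
In particular the evolution is a contraction. Since $\varepsilon$ increases, for $\sigma\ge\sigma_0$ we get $r(\sigma)\le r(\sigma_0)e^{-\Gamma(\sigma-\sigma_0)}+j\varepsilon\|W(\sigma_0)\|/\Gamma$. Inserting this in the bound on $k'$, and using $\int^\sigma\varepsilon^2d\sigma'\le3\varepsilon/2$, we obtain
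\begin{equation}\label{adia}
\|W(\sigma)-k(\sigma_0)\varphi\|\le r(\sigma_0)\,e^{-\Gamma(\sigma-\sigma_0)}+c\,\varepsilon(\sigma)\,\|W(\sigma_0)\| .
\end{equation}

Suppose that $\sigma\to\infty$ and $\varepsilon\to0$. Equations~\eqref{entry} and \eqref{adia} give $W\to R_*\varphi/\Ai'(-\alpha)$ in $L^2$, uniformly over the last unit interval of $\sigma$. On $0\le z\le2$ the difference solves a parabolic equation with bounded smooth coefficients, an $O(\varepsilon)$ source and zero data at $z=0$. Local boundary estimates \cite{Lieberman} therefore give convergence in $C^1[0,1]$. The range $z>1$ contributes exponentially little to the integral of Eq.~\eqref{def}, by the Cauchy-Schwarz inequality. So $\int e^{-z/\varepsilon}W\,dz\simeq\varepsilon^2R_*/\Ai'(-\alpha)$, which is Eq.~\eqref{R3} with $F=1$.

To reach finite $\varepsilon$, note that Eq.~\eqref{airy} contains no parameter when $\varepsilon$ is used as time. Let ${\cal U}(\varepsilon,\varepsilon')$ be the propagator of $W$. It is a positivity-preserving contraction, and Eq.~\eqref{adia} gives $\|{\cal U}(\varepsilon,\varepsilon')\varphi-\varphi\|\le c\varepsilon$. For $\varepsilon''<\varepsilon'<\varepsilon$ it follows that $\|{\cal U}(\varepsilon,\varepsilon'')\varphi-{\cal U}(\varepsilon,\varepsilon')\varphi\|\le c\varepsilon'$. Hence
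\[
\Omega_\varepsilon=\lim_{\varepsilon'\to0}{\cal U}(\varepsilon,\varepsilon')\varphi
\]
exists. It is a non-negative solution that tends to $\varphi$ as $\varepsilon\to0$, so it is positive for $z>0$ by the maximum principle. Now apply Eqs.~\eqref{entry} and \eqref{adia} up to a small fixed $\varepsilon'$, propagate to $\varepsilon$, and take $D\to0$ followed by $\varepsilon'\to0$. This gives
\begin{equation}\label{Omega}
W\to R_*\,\Omega_\varepsilon/\Ai'(-\alpha)\quad\text{in }L^2 ,
\end{equation}
and proves Eq.~\eqref{R3} with the function $F$ of Eq.~\eqref{FK}. The boundary estimate above, applied to $\Omega_\varepsilon$, gives $F(0^+)=1$.

\medskip
\noindent\underline{\bf Step 6. Release into free diffusion:}
At $N_1$ we have $\ell=\ell_1=\sqrt{D/\gamma}$ and $y_{N_1}=2\ell_1$. In units of $\ell_1$, with $\theta=\gamma(t-N_1)$, the later motion is
\[
Z_\theta=z-2(1-e^{-\theta})+\hat B_\theta,\qquad\langle\hat B_\theta^2\rangle=2\theta,
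\]
absorbed at its first zero $\tau_z$. Put $h(z)=z-2+2\langle e^{-\tau_z}\rangle$. Optional stopping gives $\langle Z_\theta;\tau_z>\theta\rangle=h(z)+O(e^{-\theta})$, so that $[z-2]_+\le h\le z$. Also $\langle Z_\theta^2;\tau_z>\theta\rangle\le z^2+2\theta$. The two universal quantities are
\begin{equation}\label{FK}
F(\varepsilon)=\frac1{\varepsilon^2}\int_0^\infty e^{-z/\varepsilon}\,\Omega_\varepsilon\,dz,\qquad
K=\frac{2e^{(1+3\alpha)/2}}{\Ai'(-\alpha)}\int_0^\infty e^{-z}h\,\Omega_1\,dz .
\end{equation}
Let $\bar\cA=2\ell_1\int h(\xi/\ell_1)\,p(N_1,\xi)\,d\xi$. Equations~\eqref{def} and \eqref{Omega}, with $I_+(\infty)-I_+(N_1)=D/2$, show that $\bar\cA$ has the asymptotic form claimed for $\cA$ in Eq.~\eqref{R4}. It remains to prove that $S(N)\simeq\bar\cA\,\Theta(N-N_1)$.

First let $N\le D^{-1/2}$. After any time $\theta_0$, $Z$ lies between two driftless motions whose starting points differ by $2e^{-\theta_0}$. A driftless motion from $z$ survives with probability ${\rm erf}(z/2\sqrt\theta)$. Taking $\theta\to\infty$ and then $\theta_0\to\infty$ gives $\sqrt{\pi\theta}\,{\rm Prob}(\tau_z>\theta)\to h(z)$, and the left side never exceeds $z$. Since $\Theta(t)\simeq(4\pi Dt)^{-1/2}$ for $Dt\to0$, the claim follows.

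For $N>D^{-1/2}$, use the frozen process only up to the time $T=O(\ln D^{-1})$ at which $y_T=D^2$. Equation~\eqref{duh} and the inequality $|\sin s-s|\le s^2$ give
\[
S\big(N-T;\min(\xi,1),y_T\big)=2\Theta(N-T)\left[\xi+O(D^{-1/4}\xi^2)+O(D^{3/2})\right]
\]
uniformly in $N$ and $\xi\ge0$. The left side is at most $2\Theta(N-T)$, so the error \eqref{wall} at time $T$ is still negligible. Average over the histories surviving at $T$, using the two moments of $Z$. The first term gives $\bar\cA\,\Theta(N-T)$, and the others are smaller by a factor $O(D^{1/4}T)$. Finally, $\Theta(N-T)\simeq\Theta(N-N_1)$. The estimate is uniform in $N$, so Eq.~\eqref{amp} also gives $\cA\simeq\bar\cA$. This proves Eq.~\eqref{R4}.

\medskip
\noindent\underline{\bf Step 7. The mean:}
Put $\eta=\cN-\Ncl$. At exit,
\[
B_\cN-L_\cN=g(\cN)=\gamma\Delta\eta-\tfrac12\gamma^2\Delta\eta^2+O(|\eta|^3).
\]
For $\eta<0$ we have $\gamma\Delta|\eta|\le|g(\cN)|\le2\max_{t\le\Ncl}|B_t|$. For $0<\eta\le1$ we use Eq.~\eqref{bounds}, and beyond that $S(N+t)\le(4/\pi)e^{-\Lambda_0t}S(N)$. Together these give $\langle|\eta|^n\rangle=O(D^{n/2})$ for every $n$.

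Up to time $\Ncl+1$, $L\le\max_t[B_t-b(\Ncl+1)t]$, which is an exponential variable of mean $O(D)$. Later times contribute exponentially little to $\langle L_\cN\rangle$, by the Cauchy-Schwarz inequality and Doob's bound $\langle L_\cN^2\rangle\le8D\langle\cN\rangle$. The rescaling of Step 3, now with $v=0$, thus gives $\langle L_\cN\rangle=\delta_{x,1}D/(\gamma y)+o(D)$.

It follows that $\gamma\Delta\eta=B_{\Ncl}+o(\sqrt D)$ in probability, so $\langle\eta^2\rangle\simeq2D\Ncl/(\gamma\Delta)^2$. Averaging the exit relation with $\langle B_\cN\rangle=0$ gives $\langle\eta\rangle=MD+o(D)$. For $x<1$ and $C=1$ this is the known correction \cite{FNN,PVWA}. The estimates of Steps 3--5 are locally uniform in $N$, and Eq.~\eqref{beta} follows.

\medskip
As a check, the first pole of $1/\Ai$ gives $\Phi\sim e^{-\alpha\sigma}/\Ai'(-\alpha)$ for $\sigma\to\infty$. Its saddle point gives $\Phi\sim2|\sigma|e^{\sigma^3/3}$ for $\sigma\to-\infty$. With these limits Eq.~\eqref{R2} matches both Eq.~\eqref{R3} and Eq.~\eqref{R1}, including the constants.

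\section{What does the full tail change for PBHs?}

We express the results through the leading-order power spectrum ${\cal P}=2D/(\gamma\Delta)^2$. The main consequences are the following.

\begin{itemize}
\item The mass fraction is now known under drift domination. Its exponent is
\begin{equation}
\lim_{{\cal P}\to0}\left(-{\cal P}\ln\beta\right)=
\begin{cases}
\dfrac{(1-e^{-3C\zeta_{\rm th}})^2}{18C^2(\Ncl+\zeta_{\rm th})},&\zeta_{\rm th}\le\zeta_*,\\[12pt]
\dfrac1{12C}\left[\dfrac{1+6CN_*}{(1+3CN_*)^2}-e^{-6C\zeta_{\rm th}}\right],&\zeta_{\rm th}\ge\zeta_* .
\end{cases}
\end{equation}

\item The second branch is the relevant one for short USR phases. For $C=1$, the threshold $\zeta_{\rm th}=1$ exceeds $\zeta_*$ whenever $\Ncl<(e^3-4)/3\approx5.36$. On this branch the unconstrained instanton, whose action is $I_-$, crosses the absorbing boundary too early. Using its action would overestimate $\beta$ exponentially.

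\item The exponent saturates, because a history that has resisted the decaying drift pays almost nothing to stay longer. The rest of the tail falls as $(N-N_1)^{-1/2}$, and becomes exponential only for $N\gtrsim\tilde\mu^2$. These shapes are familiar from free diffusion \cite{tails,PR,MCG}. Equation~\eqref{R4} supplies their weight, which scales as $\tilde\mu^{-7/6}\exp[-I_+(\infty)\tilde\mu^2-{\rm const}\times\tilde\mu^{2/3}]$.

\item Drift domination can give a relevant abundance. Take $C=1$, $\Ncl=1$, $x\le0.99$ and ${\cal P}=10^{-3}$. Then $\gamma N_*=4.749$ and $I(2)/D=26.26$. With $a=0.09\Delta$, the two terms in the lower bound of Eq.~\eqref{bounds} are $31.77$ and $2.74$. Hence
\[
10^{-15}<{\rm Prob}(\cN-\Ncl>1)<2.2\times10^{-13}.
\]
The classical $\delta N$ map, applied to one Gaussian kick of variance $2D\Ncl$, gives less than $10^{-23}$ for the same probability. A Gaussian $\cN$ of variance ${\cal P}\Ncl$ gives less than $10^{-217}$. In this example $\varepsilon_*\approx0.6$ and $\varepsilon\approx1.3$, so the bounds, rather than the asymptotic prefactor, are the controlled statement.
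\end{itemize}

\section{Discussion}

We have shown that the velocity expansion of the stochastic-EFT Fokker-Planck equation converges for all velocities and noise strengths. Under drift domination we have replaced the delta function and its perturbative corrections by the asymptotically exact tail. This gives the PBH mass fraction at every threshold, with two-sided bounds at finite noise.

The results have definite limits. We have not evaluated $F$ and $K$ in closed form, although neither enters $\beta$ at fixed threshold. We have not quantified the $o(1)$ errors. Like Eq.~\eqref{FP} itself, the analysis assumes constant $C$, constant white noise and sharp boundaries, and it uses the first-passage definition of $\beta$. Time-dependent noise \cite{Jackson} and collapse criteria based on the compaction function \cite{Animali} need separate treatment. The loop constraints on PBH masses discussed in Ref.~\cite{Choudhury} are not addressed here.

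\end{document}
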